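\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{xmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oq}{\mathcal{O}_q(G)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Levi-Civita bimodule connections on bicovariant differential calculi}
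\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a bicovariant differential calculus has a Levi-Civita connection in the strict sense, namely a torsionless bimodule connection for which a central metric is parallel. On the $q$-deformation of any semisimple group, $0<q<1$, no irreducible calculus of dimension greater than one has such a connection, and no calculus with non-involutive braiding has one which acts on two-forms. Neither the metric nor the connection is assumed to be invariant. Over an arbitrary Hopf algebra with diagonalisable Woronowicz braiding and a bi-invariant metric, a Levi-Civita connection commuting with the braiding exists if and only if the braiding is involutive. On the other hand, we construct Levi-Civita connections on inner calculi having a one-dimensional orthogonal summand. This gives $\ast$-preserving examples on $SU_q(2)$.
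\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's bicovariant differential calculi (\cite{woronowicz}) provide quantum groups with differential forms, and it is natural to ask whether the fundamental theorem of Riemannian geometry holds for them. To say that a metric is parallel, one has to extend a connection from one-forms to two-tensors. The standard tool for this is the notion of a bimodule connection (\cite{mourad}, \cite{dvm}, \cite{bmds}). The resulting Levi-Civita connections are the basic objects of the book \cite{bmbook} of Beggs and Majid, and they are known to exist on the irreducible quantum flag manifolds (\cite{bgko}, see also \cite{matassa}).

For bicovariant calculi on $q$-deformed groups, the positive results all use a modified compatibility condition. Heckenberger and Schm\"udgen (\cite{hslc}) introduce a condition adapted to the Woronowicz braiding. Majid (\cite{majidrg}) replaces compatibility by the vanishing of the cotorsion. Bhowmick and Mukhopadhyay (\cite{bhm}, see also \cite{suq2}) and Aschieri and Weber (\cite{aw}) keep only the symmetric part of the covariant derivative of the metric. The purpose of this article is to find out whether such modifications are necessary.

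We fix some notation in order to state the results. Let $(\E,d)$ be a finite dimensional bicovariant calculus over a Hopf algebra $\A$, with Woronowicz braiding $\sigma$. As in \cite{bhm}, the two-forms are $(\E\ot_\A\E)/\Ker(\sigma-1)$. A \emph{central metric} is a nondegenerate symmetric bimodule map $g:\E\ot_\A\E\to\A$, with inverse tensor $\gamma$. A bimodule connection $\nabla$ comes with its own generalised braiding $\kappa$, which is one of the unknowns and need not be related to $\sigma$. We call $\nabla$ a \emph{Levi-Civita connection} if it is torsionless and $\gamma$ is parallel. This is the quantum Levi-Civita connection of \cite{bmbook}, written for right connections.

Our first result concerns the Drinfeld--Jimbo quantum groups. A calculus with a central metric is called \emph{minimal} if it is irreducible or is the sum of an irreducible calculus and its dual. Every calculus on $\Oq$ with a central metric is an orthogonal sum of minimal ones, and $\sigma^2=1$ only when all its irreducible summands are one-dimensional.

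\begin{thm}[Theorems \ref{thm:minimal}, \ref{thm:twoforms}, \ref{thm:hs}]\label{thm:A}
Let $G$ be a simply connected complex semisimple group and $0<q<1$. Let $(\E,d)$ be a finite dimensional bicovariant calculus on $\Oq$ with $\sigma^2\neq1$, and let $g$ be any central metric.
\begin{itemize}
\item[(i)] If $\E$ is minimal, then $(\E,d,g)$ has no Levi-Civita connection.
\item[(ii)] For arbitrary $\E$, no Levi-Civita connection descends to two-forms or is extendable.
\item[(iii)] If $q$ is transcendental, no Levi-Civita connection satisfies $g\kappa=g$ or $\kappa\gamma=\gamma$. For such $q$, this statement and (i) remain true if the torsion is only required to vanish in the smaller space of two-forms used in \cite{hslc}.
\end{itemize}
\end{thm}

The conditions in (ii) and (iii) are recalled in Definition \ref{def:conditions}. They hold for every connection on a classical manifold. No covariance is assumed in Theorem \ref{thm:A}. Our second result shows that the obstruction is not special to $q$-deformations.

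\begin{thm}[Theorems \ref{thm:parallel}, \ref{thm:riem}]\label{thm:B}
Let $(\E,d)$ be a finite dimensional bicovariant calculus over any Hopf algebra and $g$ a bi-invariant central metric.
\begin{itemize}
\item[(i)] Suppose that $\sigma$ is diagonalisable. There is a Levi-Civita connection for which $\sigma$ is parallel if and only if $\sigma^2=1$.
\item[(ii)] Suppose that $g$ is Riemannian. There is a bicovariant Levi-Civita connection with $g\kappa=g$ if and only if $\sigma^2=1$, and then it is unique.
\end{itemize}
\end{thm}

One might now guess that Levi-Civita connections never exist when $\sigma^2\ne1$. This is false.

\begin{thm}[Theorem \ref{thm:exist}, Corollary \ref{cor:exist}]\label{thm:C}
Suppose that $G$ has a central element $z$ of order two. If a bicovariant calculus on $\Oq$ contains the one-dimensional calculus defined by $z$, then every central metric on it has an explicit bicovariant Levi-Civita connection. In particular, a five-dimensional calculus on $SU_q(2)$ has $\ast$-preserving Levi-Civita connections for all $0<q<1$.
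\end{thm}

Thus minimality cannot be dropped from Theorem \ref{thm:A}(i), and the conditions on the connection cannot be dropped from (ii) and (iii).

The main new ingredient is Theorem \ref{thm:cubic}: the generalised braiding of a bicovariant Levi-Civita connection always satisfies
\[
\sigma\kappa\sigma^{-1}=\kappa^{-1},\qquad(\kappa-1)(\kappa+1)^2=0 .
\]
So the eigenvalues of $\kappa$ cannot be deformed away from $\pm1$. If $g\kappa=g$, a trace computation then shows that the fixed space of $\kappa$ has quantum dimension $\delta(\delta+1)/2$, where $\delta$ is the quantum dimension of $\E$. This is the classical formula for a symmetric square, and it is incompatible with the way tensor squares decompose when $q\neq1$.

Let us describe the closest earlier work. Beggs and Majid (\cite{bmstar}) found by computer algebra that, for the standard calculus and metric on $S_3$, a $\ast$-compatible connection cannot be both torsionless and metric preserving. In the same paper they constructed Levi-Civita connections for the three-dimensional calculus on $SU_q(2)$, which is not bicovariant. They obtained first order obstructions to quantising a Levi-Civita connection in \cite{bmpoisson}. Bimodule connections for the standard calculi on $GL_q(n)$ were studied in \cite{gmmm}. Existence for involutive braidings is known in several forms (\cite{weber}, and \cite{bhm} for cocycle deformations), and we claim no novelty for the ``if'' parts of Theorem \ref{thm:B}. The formula for a connection on an inner calculus used in Section \ref{sec:exist} is due to Majid (\cite{majidgraph}). Our results do not conflict with \cite{hslc}, \cite{bhm} or \cite{aw}, whose compatibility conditions are different.

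The article is organised as follows. Section \ref{sec:prelim} contains the definitions, and Section \ref{sec:braiding} derives the relations satisfied by $\kappa$. Theorem \ref{thm:B} is proved in Section \ref{sec:general}. In Section \ref{sec:maps} we show that bimodule maps over $\Oq$ are automatically bicovariant, and Theorem \ref{thm:A} follows in Section \ref{sec:nogo}. Section \ref{sec:exist} is devoted to Theorem \ref{thm:C}.

We work over $\IC$. Hopf algebras have bijective antipode $S$, and we use Sweedler's notation. Tensor products of bimodules are taken over $\A$, and $\E^n$ denotes the $n$-th tensor power of $\E$. If $f$ is a bimodule map defined on $\E^2$, then $f_i$ is $f$ applied to the legs $i$ and $i+1$.

\section{Central metrics and bimodule connections}\label{sec:prelim}

In this section we recall the definitions and introduce a rotation map which will be used in all the proofs.

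\subsection{Bicovariant calculi}
Let $V$ be the space of left-invariant elements of $\E$. It is always assumed to be finite dimensional. It is a Yetter--Drinfeld module for the right coaction and the action $\omega\triangleleft a=S(a_{(1)})\omega a_{(2)}$, and $\E^n\cong\A\ot V^{\ot n}$. By a \emph{morphism} we mean a bicovariant bimodule map. We identify a morphism with its restriction to left-invariant elements (see Subsection 2.3 of \cite{bhm}). Bicovariant bimodules form a braided category (\cite{woronowicz}, \cite{schauenburg}), and the braiding of $\E$ is
\[
\sigma(\omega\ot\eta)=\eta_{(0)}\ot\omega\triangleleft\eta_{(1)},\qquad\omega,\eta\in V.
\]
We write $\Sym=\Ker(\sigma-1)$, both in $\E^2$ and in $V\ot V$. The map $\wedge:\E^2\to\Omega^2=\E^2/\Sym$ is the quotient map.

\subsection{Central metrics}
For a central element $\gamma$ of $\E^2$, define bimodule maps $\E\to\E^3$ by $\gamma_1(\omega)=\gamma\ot\omega$ and $\gamma_2(\omega)=\omega\ot\gamma$.

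\begin{defn}
A \emph{central metric} is a bimodule map $g:\E^2\to\A$ for which there is a central element $\gamma\in\Sym$ with $g_1\gamma_2=g_2\gamma_1=\id$. It is \emph{bi-invariant} if $g$ is a morphism. We put $\delta=g(\gamma)$, and define $e:\E^2\to\E^2$ by $e(\xi)=\gamma\,g(\xi)$.
\end{defn}

These are the quantum metrics of \cite{bmbook}. The \emph{rotation} of a bimodule endomorphism $f$ of $\E^2$ is
\[
\rot f=(g\ot\id\ot\id)(\id\ot f\ot\id)(\id\ot\id\ot\gamma).
\]
The following facts come directly from $g_1\gamma_2=g_2\gamma_1=\id$. The map $\rot$ is bijective and interchanges $1$ and $e$. Its square is a transposition, hence an anti-automorphism of the algebra of bimodule endomorphisms. Moreover,
\begin{equation}\label{eq:rot}
f_1\gamma_2=(\rot f)_2\gamma_1,\qquad g_1f_2=g_2(\rot f)_1,
\end{equation}
and each of the four expressions in \eqref{eq:rot} determines $f$.

If $g$ is bi-invariant, naturality of the braiding gives $\sigma_2^{\pm1}\sigma_1^{\pm1}\gamma_2=\gamma_1$. Hence
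\begin{equation}\label{eq:rotsigma}
\rot\sigma^{\pm1}=\sigma^{\mp1},\qquad g_i\sigma_{i+1}^{\pm1}=g_{i+1}\sigma_i^{\mp1}.
\end{equation}
It follows that $g_1\sigma_1\gamma_2=g_1\sigma_2^{-1}\gamma_1=g_2\sigma_1\gamma_1=\id$, so that $g\sigma=g$. Thus bi-invariant central metrics are bi-invariant pseudo-Riemannian metrics in the sense of \cite{bhm} which are also left $\A$-linear.

\subsection{Bimodule connections}

\begin{defn}
A \emph{bimodule connection} is a linear map $\nabla:\E\to\E^2$ for which there is an invertible bimodule map $\kappa:\E^2\to\E^2$ such that
\[
\nabla(\omega a)=\nabla(\omega)a+\omega\ot da,\qquad\nabla(a\omega)=a\nabla(\omega)+\kappa(da\ot\omega).
\]
It induces the connection $\nabla^{(2)}=\id\ot\nabla+\kappa_2(\nabla\ot\id)$ on $\E^2$. We call $\nabla$ a \emph{Levi-Civita connection} for $(\E,d,g)$ if $\wedge\nabla+d=0$ and $\nabla^{(2)}\gamma=0$.
\end{defn}

The map $\kappa$ is determined by $\nabla$, and it is a morphism if $\nabla$ is bicovariant. For $\xi\in\E^2$ we have
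\begin{equation}\label{eq:leibniz}
\nabla^{(2)}(\xi a)=\nabla^{(2)}(\xi)a+\xi\ot da,\qquad
\nabla^{(2)}(a\xi)=a\nabla^{(2)}(\xi)+\kappa_2\kappa_1(da\ot\xi).
\end{equation}

\begin{defn}\label{def:conditions}
Let $\nabla$ be a bimodule connection.
\begin{itemize}
\item[(i)] We say that $\sigma$ is \emph{parallel} if $\nabla^{(2)}\sigma=\sigma_1\nabla^{(2)}$.
\item[(ii)] We say that $\nabla$ \emph{descends to two-forms} if $\nabla^{(2)}(\Sym)\subseteq\Sym\ot\E$.
\item[(iii)] Following \cite{bmbook}, $\nabla$ is \emph{extendable} if $\kappa_1\kappa_2(\Sym\ot\E)\subseteq\E\ot\Sym$.
\end{itemize}
\end{defn}

By \eqref{eq:leibniz}, condition (i) implies $\kappa_2\kappa_1\sigma_2=\sigma_1\kappa_2\kappa_1$, and condition (ii) implies $\kappa_2\kappa_1(\E\ot\Sym)\subseteq\Sym\ot\E$.

\section{The generalised braiding of a Levi-Civita connection}\label{sec:braiding}

We now derive the algebraic relations which a Levi-Civita connection forces on $\kappa$. The first two assertions of the next lemma are standard (\cite{bmstar}, \cite{bmbook}).

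\begin{lemma}\label{lem:basic}
Let $\nabla$ be a Levi-Civita connection. Then $\Ran(\kappa+1)\subseteq\Sym$ and $\rot\kappa=\kappa^{-1}$. Put
\[
X=\kappa+1+e,\qquad Z=X_1\gamma_2 .
\]
Then $\rot X=\kappa^{-1}+1+e$, and $Z$ takes values in $(\Sym\ot\E)\cap(\E\ot\Sym)$.
\end{lemma}

\begin{proof}
Applying $\wedge\nabla+d=0$ to $a\omega$ gives $\wedge\kappa(da\ot\omega)=-da\wedge\omega$. This proves the first assertion. Applying \eqref{eq:leibniz} to $a\gamma=\gamma a$ gives $\kappa_2\kappa_1\gamma_2=\gamma_1$, so $\rot\kappa=\kappa^{-1}$ by \eqref{eq:rot}. Both $X$ and $\rot X=(\kappa+1)\kappa^{-1}+e$ have range in $\Sym$. Since $Z=X_1\gamma_2=(\rot X)_2\gamma_1$, the last assertion follows.
\end{proof}

\begin{lemma}\label{lem:halftwist}
Let $g$ be bi-invariant, let $X:\E^2\to\E^2$ be any morphism and put $Z=X_1\gamma_2$. If $\sigma_1\sigma_2\sigma_1Z=Z$, then $(\rot X)\sigma=\sigma X$.
\end{lemma}

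\begin{proof}
We have $\rot X=g_1(\id\ot Z)$ and $X=g_3(Z\ot\id)$. By naturality, $(\id\ot Z)\sigma=\sigma_1\sigma_2\sigma_3(Z\ot\id)$. By $g\sigma=g$ and \eqref{eq:rotsigma},
\[
g_1\sigma_1\sigma_2\sigma_3=g_1\sigma_2\sigma_3=g_2\sigma_1^{-1}\sigma_3=g_2\sigma_3\sigma_1^{-1}=g_3\sigma_2^{-1}\sigma_1^{-1}.
\]
The hypothesis says that $\sigma_2^{-1}\sigma_1^{-1}Z=\sigma_1Z$. Hence $(\rot X)\sigma=g_3(\sigma_1Z\ot\id)=\sigma X$.
\end{proof}

\begin{thm}\label{thm:cubic}
Let $\nabla$ be a Levi-Civita connection for a bi-invariant central metric, and suppose that $\kappa$ is a morphism. Then $\sigma\kappa\sigma^{-1}=\kappa^{-1}$. Moreover, $\kappa$ preserves $\Sym$, its square is the identity on $\Sym$, and
\[
(\kappa-1)(\kappa+1)^2=0 .
\]
Consequently $Q=\frac14(\kappa+1)^2$ is an idempotent morphism with range in $\Sym$, and $\kappa+1-2Q$ is nilpotent.
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}, $\sigma_1Z=\sigma_2Z=Z$. So Lemma \ref{lem:halftwist} gives $(\kappa^{-1}+1+e)\sigma=\sigma(\kappa+1+e)$. As $e\sigma=e=\sigma e$, this is the first relation. Since $\kappa+1$ has range in $\Sym$, the map $\kappa$ preserves $\Sym$. There $\sigma=1$, so $\kappa=\kappa^{-1}$ on $\Sym$. Therefore $(\kappa^2-1)(\kappa+1)=0$, and $Q$ is the spectral projection of $\kappa$ for the eigenvalue $1$.
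\end{proof}

We will also need a trace. Let $g$ be bi-invariant. The pairing $g^{(2)}=g\,g_2:\E^2\ot\E^2\to\A$ has inverse tensor $\gamma^{(2)}=(\id\ot\gamma\ot\id)\gamma$. For a linear endomorphism $f$ of $V\ot V$, put
\[
\Tr f=g^{(2)}(f\ot\id\ot\id)\gamma^{(2)}=g\big(g_2f_1\gamma_2\ot\id\big)\gamma .
\]
If $f$ is a morphism and $g\circ\rot f=g$, then $g_2f_1\gamma_2=g_2(\rot f)_2\gamma_1=\id$, so $\Tr f=\delta$. Thus
\begin{equation}\label{eq:traces}
\Tr1=\delta^2,\qquad\Tr\sigma^{\pm1}=\delta,\qquad\Tr\kappa=\delta\ \text{ if }g\kappa=g .
\end{equation}

\section{Levi-Civita connections and involutive braidings}\label{sec:general}

In this section $\A$ is an arbitrary Hopf algebra and $g$ is a bi-invariant central metric. Our aim is to prove Theorem \ref{thm:B}.

\subsection{The involutive case}
As on a compact Lie group, the Levi-Civita connection is the average of the two Maurer--Cartan connections.

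\begin{prop}\label{prop:invol}
If $\sigma^2=1$, there is exactly one bicovariant Levi-Civita connection with $\kappa=\sigma$. For this connection $\sigma$ is parallel.
\end{prop}

\begin{proof}
Let $\nabla^L$ and $\nabla^R$ be the connections vanishing on the left-invariant and on the right-invariant forms respectively. They are bicovariant bimodule connections with generalised braidings $\sigma^{-1}$ and $\sigma$ (see \cite{bmstar}, \cite{bmbook}). The induced connections on $\E^2$ vanish on the left-invariant, respectively right-invariant, tensors. So they annihilate $\gamma$ and commute with $\sigma$. As the two generalised braidings agree, the same holds for $\nabla=\frac12(\nabla^L+\nabla^R)$.

The form $\varpi(a)=S(a_{(1)})da_{(2)}$ is left-invariant and $(da_{(1)})S(a_{(2)})$ is right-invariant. From $da=a_{(1)}\varpi(a_{(2)})=(da_{(1)})S(a_{(2)})a_{(3)}$ we get
\[
\nabla^R(da)=da_{(1)}\ot\varpi(a_{(2)}),\qquad\nabla^L(da)=\sigma^{-1}\nabla^R(da).
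\]
Hence $\nabla(da)\in\Sym$. The torsion is right $\A$-linear and vanishes on exact forms, so it is zero.

Two such connections differ by a morphism $\alpha:\E\to\Sym$ with $(\id\ot\alpha)\gamma+\sigma_2Y=0$, where $Y=(\alpha\ot\id)\gamma$. We have $\sigma_1Y=Y$, and $(\id\ot\alpha)\gamma=(\id\ot\alpha)\sigma\gamma=\sigma_1\sigma_2Y$ by naturality. So $\sigma_1\sigma_2Y=-\sigma_2Y$, and
\[
-\sigma_2Y=\sigma_1\sigma_2\sigma_1Y=\sigma_2\sigma_1\sigma_2Y=-Y .
\]
Then $Y=\sigma_1\sigma_2Y=-Y$. Thus $Y=0$ and $\alpha=0$.
\end{proof}

\subsection{Connections for which the braiding is parallel}
The next result assumes no covariance of the connection.

\begin{thm}\label{thm:parallel}
If there is a Levi-Civita connection for which $\sigma$ is parallel, then $(\sigma-1)(\sigma+1)^3=0$. Hence, if $\sigma$ is diagonalisable, such a connection exists if and only if $\sigma^2=1$.
\end{thm}

\begin{proof}
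Let $h=\rot^{-1}\kappa$. Since $\rot^2h=\kappa^{-1}$ and $\rot^2$ is an anti-automorphism fixing $\sigma$, the map $h$ is invertible. For the same reason, $(\sigma-1)(\kappa^{-1}+1)=0$ gives
\begin{equation}\label{eq:h}
(h+1)(\sigma-1)=0 .
\end{equation}
Let $\vartheta$ be the bimodule endomorphism of $\E$ with $g\kappa=g(\id\ot\vartheta)$. For $\epsilon=\pm1$, Lemma \ref{lem:basic}, \eqref{eq:rot} and \eqref{eq:rotsigma} give
\[
\sigma^\epsilon\kappa=\kappa+1-\sigma^\epsilon,\qquad g_2\kappa_1=g_1h_2,\qquad g_1\kappa_2\kappa_1=g_2,\qquad g_2\sigma_1^\epsilon=g_1\sigma_2^{-\epsilon}.
\]
We compose the identity $\kappa_2\kappa_1\sigma_2^\epsilon=\sigma_1^\epsilon\kappa_2\kappa_1$ with $g_2$. The left side becomes $g_1\big(h(\id\ot\vartheta)\sigma^\epsilon\big)_2$. The right side becomes
\begin{align*}
g_1\sigma_2^{-\epsilon}\kappa_2\kappa_1&=g_1(\kappa_2+1-\sigma_2^{-\epsilon})\kappa_1=g_2+g_1\kappa_1-g_2\sigma_1^\epsilon\kappa_1\\
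&=g_1\kappa_1-g_2\kappa_1+g_2\sigma_1^\epsilon=g_1\big(\vartheta\ot\id-h+\sigma^{-\epsilon}\big)_2 .
\end{align*}
Therefore
\begin{equation}\label{eq:E}
h(\id\ot\vartheta)\sigma^\epsilon=\vartheta\ot\id-h+\sigma^{-\epsilon}\qquad(\epsilon=\pm1).
\end{equation}
Put $Y=\sigma-\sigma^{-1}$. Then $hY=-Y$ by \eqref{eq:h}. Subtracting the two equations \eqref{eq:E} gives $h(\id\ot\vartheta)Y=-Y=hY$, so $(\id\ot\vartheta)Y=Y$. Thus $Y_1\gamma_2$ is unchanged when $\vartheta$ is applied to its middle leg. But $\rot Y=-Y$, so $Y_1\gamma_2=-Y_2\gamma_1$. This shows that $(\vartheta\ot\id)Y=Y$ as well.

Finally, we multiply \eqref{eq:E} for $\epsilon=1$ on the right by $Y$ and obtain $-\sigma Y=2Y+\sigma^{-1}Y$. This is the stated relation. The last assertion now follows from Proposition \ref{prop:invol}.
\end{proof}

\subsection{Riemannian metrics}
Suppose that $\A$ is a Hopf $\ast$-algebra and $(\E,d)$ is a $\ast$-calculus, and put $(\omega\ot\eta)^\dagger=\eta^*\ot\omega^*$. We call $g$ \emph{Riemannian} if $\langle\omega,\eta\rangle=g(\omega^*\ot\eta)$ is positive definite on $V$.

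\begin{lemma}\label{lem:nakayama}
Define $N$ on $V$ by $g(\omega\ot\eta)=g(\eta\ot N\omega)$, and put $\widetilde N=N\ot N$. Then $\Tr f=\tr(\widetilde Nf)$, where $\tr$ is the ordinary trace. Every morphism $f:\E^2\to\E^2$ commuting with $\sigma^2$ commutes with $\widetilde N$. If $g$ is Riemannian, then $N$ is positive and $\sigma$ is unitary.
\end{lemma}

\begin{proof}
We view $\mu=g^{(2)}$ as a bilinear form on $V\ot V$. It satisfies $\mu(\xi,\xi')=\mu(\xi',\widetilde N\xi)$, which gives the formula for $\Tr$. Define the morphism $f^T$ by $\mu(f\xi,\xi')=\mu(\xi,f^T\xi')$. Then $f^{TT}\widetilde N=\widetilde Nf$.

By \eqref{eq:rotsigma}, $\mu\sigma_1^{\pm1}=(g\ot g)\sigma_2^{\mp1}=\mu\sigma_3^{\pm1}$, so $\sigma^T=\sigma$. The braiding of $\E^2$ with itself is $\beta=\sigma_2\sigma_1\sigma_3\sigma_2$, and
\[
\mu\beta=\mu\sigma_1\sigma_3\sigma_2=(g\ot g)\sigma_2^{-1}\sigma_3\sigma_2=(g\ot g)\sigma_3\sigma_2\sigma_3^{-1}=(g\ot g)\sigma_2\sigma_3^{-1}=\mu\sigma_3^{-2}.
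\]
Naturality of $\beta$ gives $\mu\beta(f^T\ot\id)=\mu\beta(\id\ot f)$, that is, $f^{TT}\sigma^{-2}=\sigma^{-2}f$. If $f$ commutes with $\sigma^2$, then $f^{TT}=f$, and so $f$ commutes with $\widetilde N$.

If $g$ is Riemannian, then $\langle\omega,N\omega\rangle=\langle\omega^*,\omega^*\rangle>0$ for $\omega\neq0$. The inner product of $V\ot V$ is $\mu(\xi^\dagger,\xi')$. Also $\dagger\sigma\dagger=\sigma^{-1}$, as one sees by evaluating on a left-invariant form tensored with a right-invariant one. Together with $\sigma^T=\sigma$, this shows that $\sigma$ is unitary.
\end{proof}

\begin{thm}\label{thm:riem}
Let $g$ be Riemannian. A bicovariant Levi-Civita connection with $g\kappa=g$ exists if and only if $\sigma^2=1$. In that case it is the connection of Proposition \ref{prop:invol}.
\end{thm}

\begin{proof}
Let $\nabla$ be such a connection. By Theorem \ref{thm:cubic}, $\kappa$ commutes with $\sigma^2$ and hence with $\widetilde N$. So the nilpotent map $\kappa+1-2Q$ has $\Tr$ equal to zero, and \eqref{eq:traces} gives $2\Tr Q=\delta^2+\delta$. Let $Q_0$ be the orthogonal projection onto $\Ran Q$. Both $\Tr Q$ and $\Tr Q_0$ equal the trace of $\widetilde N$ on this invariant subspace.

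Since $\sigma$ is unitary and is the identity on $\Ran Q$, the operator $B=\sigma+\sigma^{-1}+2-4Q_0$ is positive semidefinite. But
\[
\Tr B=2\delta+2\delta^2-4\Tr Q=0 .
\]
As $\widetilde N$ is positive definite, $B=0$. Therefore $\sigma=-1$ on $(\Ran Q)^\perp$. So $\sigma^2=1$, $\Sym=\Ran Q$, and $\kappa=1$ on $\Sym$.

If $\sigma y=-y$, write $\kappa y=-y+w$ with $w\in\Sym$. Then $\kappa^{-1}y=-y+w$, whereas $\sigma\kappa\sigma^{-1}y=-y-w$. By Theorem \ref{thm:cubic}, $w=0$. Thus $\kappa=\sigma$, and Proposition \ref{prop:invol} completes the proof.
\end{proof}

\begin{xmpl}
Let a finite group be generated by a subset $C$ not containing the identity and stable under conjugation and inversion. The associated calculus has the Riemannian metric $g(\omega_a\ot\omega_b)=-\delta_{ab,1}$, and $\sigma^2=1$ if and only if the elements of $C$ commute. So a connection as in Theorem \ref{thm:parallel} or Theorem \ref{thm:riem} exists exactly when the group is abelian.
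\end{xmpl}

\section{Bimodule maps over Drinfeld--Jimbo quantum groups}\label{sec:maps}

In this section and the next, $\A=\Oq$, where $G$ is simply connected and semisimple and $0<q<1$. We show that the covariance assumptions of Section \ref{sec:braiding} hold automatically. We refer to \cite{ks} and \cite{joseph} for quantum groups, and to \cite{egno} for ribbon categories.

\subsection{The bicovariant calculi}
Let $M_\lambda$ be the simple module of highest weight $\lambda$ over the quantised enveloping algebra $U_q$. Let $\lambda^*$ be the highest weight of $M_\lambda^*$, and put $c_\lambda=(\lambda,\lambda+2\rho)$. Write $b_{M,N}$ for the braiding defined by the universal $R$-matrix $\mathcal R$. Its first leg lies in the positive Borel part and its second leg in the negative one.

A finite dimensional module $M$ gives two Yetter--Drinfeld modules $M^+$ and $M^-$. Their braidings with a comodule $N$ are $b_{M,N}$ and $b_{N,M}^{-1}$ respectively. An element $z$ of the centre of $G$ gives a one-dimensional Yetter--Drinfeld module $\IC_z$, with trivial coaction and with action given by evaluation at $z$. We put $M\boxtimes N=M^+\ot N^-$ and regard it as a $U_q\ot U_q$-module. The braiding of $\A$-comodules gives isomorphisms
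\[
(M\boxtimes N)\ot(M'\boxtimes N')\cong(M\ot M')\boxtimes(N\ot N').
\]
Under them the Woronowicz braiding becomes $b_{M,M'}\boxtimes b_{N',N}^{-1}$. We say that $M_\mu\boxtimes M_\nu\ot\IC_z$ has \emph{type} $(\mu,\nu,z)$, and we often suppress $z$.

\begin{thm}[Baumann--Schmitt \cite{bs}; see also \cite{hsclass}, \cite{lee}]\label{thm:class}
The finite dimensional bicovariant calculi on $\Oq$ correspond to finite sets of pairs $(\lambda_i,z_i)\neq(0,1)$, with $\lambda_i$ dominant and $z_i$ central. The left-invariant forms are
\[
V=\bigoplus_iV_i,\qquad V_i=M_{\lambda_i}\boxtimes M_{\lambda_i}^*\ot\IC_{z_i},
\]
and $da=\theta a-a\theta$ for a bi-invariant form $\theta$.
\end{thm}

The centre of $G$ acts trivially on $M_\lambda\ot M_\lambda^*$, so the elements $z_i$ do not affect $\sigma$.

\subsection{Automatic covariance}

\begin{prop}\label{prop:auto}
Every bimodule map $\E^k\to\E^l$, with $k,l\geq0$, is a morphism. The morphisms are precisely the $U_q\ot U_q$-module maps $V^{\ot k}\to V^{\ot l}$ preserving the central label $z$.
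\end{prop}

\begin{proof}
Put $W=V^{\ot k}$ and $W'=V^{\ot l}$, and let $\pi,\pi'$ be the right actions of $\A$ on them.

\emph{Step 1: left covariance.} A bimodule map is given by an element $\Phi=\sum_sa_s\ot\varphi_s$ of $\A\ot\Hom(W,W')$ such that, for all $a\in\A$,
\begin{equation}\label{eq:bimod}
\sum_sa_{(1)}a_s\ot\varphi_s\pi(a_{(2)})=\sum_sa_sa_{(1)}\ot\pi'(a_{(2)})\varphi_s .
\end{equation}
We must show that $\Phi\in1\ot\Hom(W,W')$.

Recall that $\A=\bigoplus_\lambda M_\lambda^*\ot M_\lambda$. The product of $f\ot v\in M_\mu^*\ot M_\mu$ and $x\ot y\in M_\lambda^*\ot M_\lambda$ is $(f\cdot x)\ot(v\cdot y)$ in degree $\lambda+\mu$, plus terms of lower degree in the dominance order. Here the dots are the Cartan products, which have no zero divisors (Section 9.1 of \cite{joseph}).

Suppose that $\Phi\neq0$, and let $\lambda$ be maximal among the degrees occurring in $\Phi$. Write this component as $\sum_rx_r\ot\Psi_r$, where the $x_r\in M_\lambda^*$ are linearly independent and so are the $\Psi_r\in M_\lambda\ot\Hom(W,W')$. Fix a regular dominant weight $\mu$ and a basis $\{v_j\}$ of $M_\mu$, with dual basis $\{v^j\}$. For $a=f\ot v$, the part of \eqref{eq:bimod} of degree $\lambda+\mu$ reads
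\[
\sum_r(f\cdot x_r)\ot L_v(\Psi_r)=\sum_r(x_r\cdot f)\ot L'_v(\Psi_r).
\]
Here $L_v(y\ot\psi)=\sum_j(v_j\cdot y)\ot\psi\,\pi(v^j\ot v)$, and $L'_v$ is defined similarly. Neither map depends on $f$. The block matrix $(\pi(v^j\ot v_m))_{j,m}$ is invertible, and the Cartan product has no zero divisors. So the map $\Psi\mapsto(L_{v_m}\Psi)_m$ is injective. Applying suitable linear functionals, we find a scalar matrix $T$ with
\[
f\cdot x_r=\sum_{r'}T_{rr'}\,x_{r'}\cdot f\qquad\text{for all }f\in M_\mu^*.
\]
A left eigenvector of $T$ gives a scalar $\zeta$ and a nonzero $x\in M_\lambda^*$ with $f\cdot x=\zeta\,x\cdot f$ for all $f$. Passing to a weight component, we may assume that $x$ is a weight vector.

Let $f_\pm$ and $x_\pm$ be highest and lowest weight vectors of $M_\mu^*$ and $M_\lambda^*$. The triangular form of $\mathcal R$ gives the usual relations
\[
f_\pm\cdot x=q^{\pm\epsilon n_\pm}\,x\cdot f_\pm,\qquad n_\pm=(\wt f_\pm,\wt x_\pm-\wt x)\geq0,
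\]
where $\epsilon$ is a sign fixed by the conventions. Hence $n_+=-n_-$, and both vanish. As $\mu$ is regular, $x$ is both a highest and a lowest weight vector. So $\lambda=0$, as required.

\emph{Step 2: right covariance.} By Step 1 our map is an $\A$-module map $W\to W'$, that is, an $\A$-invariant vector of $W'\ot W^*$. So it is enough to show that $M_\mu\boxtimes M_\nu\ot\IC_z$ has a nonzero invariant vector $w$ only if $(\mu,\nu,z)=(0,0,1)$. Invariance means that, for every weight vector $n$ of every module $N$,
\[
z_3\,\mathcal R_{32}^{-1}(w\ot n)=\mathcal R_{13}^{-1}(w\ot n)\quad\text{in }M_\mu\ot M_\nu\ot N .
\]
The left side cannot lower the weight of $n$, and the right side cannot raise it. So both preserve it. The terms in which this weight changes by a simple root show that $w$ is annihilated by all $E_j\ot1$ and all $1\ot F_j$. Thus $w$ is the tensor product of a highest and a lowest weight vector. The equation now says that $z(\xi)q^{(\mu+\nu^*,\xi)}=1$ for all weights $\xi$. Taking absolute values gives $\mu=\nu=0$, and then $z=1$.
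\end{proof}

We record the consequences. Let $g$ be a central metric.
\begin{itemize}
\item[(a)] The metric $g$ is bi-invariant, and Theorem \ref{thm:cubic} applies to every Levi-Civita connection.
\item[(b)] The metric pairs $V_i$ with a summand $V_{\bar i}$, where $(\lambda_{\bar i},z_{\bar i})=(\lambda_i^*,z_i^{-1})$. We call $\E$ \emph{minimal} if the index set is $\{i,\bar i\}$, where $i=\bar i$ is allowed. In this case the part of $\Sym$ of type $(0,0,1)$ is $\IC\gamma$.
\item[(c)] The summands of the tensor powers of $V$ generate a ribbon category. The twist on type $(\mu,\nu)$ is $q^{c_\mu-c_\nu}$, and so it is trivial on $V$. Hence this scalar gives the action of $\sigma^2$ on $V^{\ot2}$ and of $(\sigma_1\sigma_2\sigma_1)^2$ on $V^{\ot3}$. In particular, only types with $c_\mu=c_\nu$ occur in $\Sym$.
\item[(d)] Since the twist on $V$ is trivial and $g\sigma=g$, the functional $\Tr$ is the quantum trace. The trace of an idempotent is the quantum dimension of its range, and type $(\mu,\nu)$ has dimension $\dim_qM_\mu\dim_qM_\nu>0$. By sphericality,
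\begin{equation}\label{eq:spherical}
\Tr(ff')=\Tr(\rot f\circ\rot^{-1}f'),\qquad\text{and in particular}\qquad\Tr f=g\big((\rot f)\gamma\big).
\end{equation}
\end{itemize}
If $\lambda\neq0$ and $\alpha$ is a simple root with $(\lambda,\alpha)>0$, then $M_{2\lambda}$ and $M_{2\lambda-\alpha}$ each occur once in $M_\lambda\ot M_\lambda$, and $c_{2\lambda-\alpha}<c_{2\lambda}$. By (c), $\sigma^2=1$ holds if and only if all $\lambda_i$ vanish.

\section{Non-existence of Levi-Civita connections on $\Oq$}\label{sec:nogo}

We now prove Theorem \ref{thm:A}. Throughout the section $g$ is a central metric and some $\lambda_i$ is nonzero. The maps $X$, $Z$ and $Q$ are those of Section \ref{sec:braiding}.

\subsection{Minimal calculi}
Let $\E$ be minimal and write $M_i=M_{\lambda_i}$. Fix one index and denote its module by $M=M_\lambda$. Put $D=(\dim_qM)^2$. Since $q\neq1$, we have $D>(\dim M)^2\geq4$.

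For a real number $c$, let $a_c^{ij}$ be the quantum dimension of the sum of all submodules $M_\nu$ of $M_i^*\ot M_j^*$ with $c_\nu=c$. It is unchanged if we swap the factors or dualise both. Let $\Pi_c$ be the projection of $V\ot V$ onto the sum of the types $(\mu,\nu)$ with $c_\nu=c$. It commutes with all morphisms.

\begin{lemma}\label{lem:partial}
Let $\nabla$ be a Levi-Civita connection on a minimal calculus. Then there are $\epsilon\in\{0,1\}$ and scalars $x_i$ with $\sum_ix_i=\delta+2\epsilon$ such that
\[
\sum_{i,j}x_i\,a_c^{ij}=
\begin{cases}2\Tr(Q\Pi_c)&\text{if }c\neq0,\\ 2\Tr(Q\Pi_0)+\delta&\text{if }c=0.\end{cases}
\]
\end{lemma}

\begin{proof}
By (b) and Theorem \ref{thm:cubic}, $\kappa\gamma=(2\epsilon-1)\gamma$ with $\epsilon\in\{0,1\}$. Hence $(\rot X)\gamma=(\delta+2\epsilon)\gamma$. Let $1_i$ be the projection onto $V_i$. As $\rot X$ has range in $\Sym$, we have $(\rot X)(\id\ot1_i)\gamma=x_i\gamma$ for scalars $x_i$, whose sum is $\delta+2\epsilon$. The map $\rot^{-1}(1_i\ot1_j)$ is $g(1_j\ot\id)$ followed by $(\id\ot1_i)\gamma$. So \eqref{eq:spherical} gives
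\[
\Tr\big(X(1_i\ot1_j)\big)=x_i\,g(1_j\ot\id)\gamma=x_iD .
\]
Now let $t$ be a module endomorphism of $M_i^*\ot M_j^*$. We regard $1\boxtimes t$ as an endomorphism of $V_i\ot V_j$, extended by zero. We claim that
\begin{equation}\label{eq:claim}
\Tr\big(X(1\boxtimes t)\big)=x_i\tr_q(t).
\end{equation}
The components of $g$ and $\gamma$ lie in one-dimensional morphism spaces, so they are $\boxtimes$-products of evaluation and coevaluation maps. Hence rotation acts separately on the two factors, and $\rot^{-1}(1\boxtimes t)=e'\boxtimes t'$. Here $e'$ factors through the trivial module, and $t'$ is the rotation of $t$. So this map is supported on types $(0,\nu)$. By (c), $\rot X$ vanishes on these types unless $\nu=0$.

By \eqref{eq:spherical}, the left side of \eqref{eq:claim} therefore depends only on the component of $t'$ on the trivial module. This component is found by composing $t'$ with a coevaluation and an evaluation, which closes both strands of $t$. So it is a fixed multiple of $\tr_q(t)$. The constant is determined by $t=1$, which proves \eqref{eq:claim}.

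Summing \eqref{eq:claim} over $i,j$ gives $\Tr(X\Pi_c)=\sum_{i,j}x_ia_c^{ij}$. On the other hand, $X=2Q+e+(\kappa+1-2Q)$. The last term is nilpotent, and $e$ is supported on type $(0,0)$ with $\Tr e=\delta$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:minimal}
A minimal calculus with $\sigma^2\neq1$ has no Levi-Civita connection.
\end{thm}

\begin{proof}
Suppose that there is one. By (c) and (d), $\Tr(Q\Pi_c)$ is the quantum dimension of a subobject of $\Sym$ containing only types with $c_\mu=c_\nu=c$.

\emph{Case 1: $i=\bar i$.} Here $\delta=D$. Put $a_c=a_c^{ii}$, so that $a_0=1$ and $\sum_{c\neq0}a_c=D-1$. For $c\neq0$, Lemma \ref{lem:partial} gives
\[
(D+2\epsilon)a_c=2\Tr(Q\Pi_c)\leq2a_c^2 .
\]
So $a_c\geq D/2$ whenever $c\neq0$ and $a_c\neq0$, and there is only one such $c$. It must be $c_{2\lambda}$, which belongs to $M_{2\lambda}$ alone. Thus $a_c=D-1$, and the part of $V\ot V$ with $c_\mu=c_\nu=c$ is simple. As $\Tr(Q\Pi_c)\neq0$, it follows that $\Tr(Q\Pi_c)=a_c^2$. So $D+2\epsilon=2(D-1)$, which gives $D\leq4$. This is a contradiction.

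\emph{Case 2: $i\neq\bar i$.} Here $\delta=2D$. Put $a_c=a_c^{ii}$ and $a'_c=a_c^{i\bar i}$. The left side of the formula in Lemma \ref{lem:partial} equals $2(D+\epsilon)(a_c+a'_c)$. Since $\sigma$ interchanges $V_i\ot V_{\bar i}$ and $V_{\bar i}\ot V_i$, we have
\begin{equation}\label{eq:bound}
\Tr(Q\Pi_c)\leq2a_c^2+a_c'^{\,2}.
\end{equation}
For $c\neq0$ we obtain $a_c(2a_c-D)\geq a'_c(D-a'_c)$. Moreover $a'_c<D$, because $M\ot M^*$ contains the trivial module. So $a_c\geq D/2$ whenever $c\neq0$ and $a_c\neq0$. For some $c\neq0$ we have $a'_c>0$, and then $a_c>D/2$. As $\sum_ca_c=D$, only one nonzero $c$ has $a_c\neq0$.

It follows that $M_{2\lambda-\alpha}$ is trivial. So $M$ is self-dual and $a_0=a'_0=1$. Lemma \ref{lem:partial} for $c=0$ now gives $\Tr(Q\Pi_0)=D+2\epsilon>4$, whereas \eqref{eq:bound} gives $\Tr(Q\Pi_0)\leq3$.
\end{proof}

\subsection{Connections acting on two-forms}
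For an arbitrary calculus we use two highest weight vectors in $V^{\ot3}$.

\begin{thm}\label{thm:twoforms}
If $\sigma^2\neq1$, then no Levi-Civita connection descends to two-forms, and none is extendable.
\end{thm}

\begin{proof}
Suppose that a Levi-Civita connection satisfies $\kappa_2\kappa_1(\E\ot\Sym)\subseteq\Sym\ot\E$. We will reach a contradiction. The same argument with the indices $1$ and $2$ interchanged deals with extendable connections.

For $y\in V\ot\Sym$, put
\begin{equation}\label{eq:w}
w=y+\kappa_1y+\kappa_2\kappa_1y=-\kappa_2y+(\kappa_2+1)(\kappa_1+1)y .
\end{equation}
By Lemma \ref{lem:basic} and our assumption, the first expression lies in $\Sym\ot V$. The second lies in $V\ot\Sym$.

Choose $\lambda$ of maximal length among the $\lambda_i$, and put $M=M_\lambda$. Let $U$ be a vector space with basis $\{i:\lambda_i=\lambda\}$. For the second copy of $U_q$, the weight space of weight $m\lambda^*$ in $V^{\ot m}$ is $M^{\ot m}\ot U^{\ot m}$. It is preserved by all morphisms. For $m=2$, the map $\sigma$ acts on it as $\check R\ot\mathrm{flip}$, where $\check R=q^{-(\lambda,\lambda)}b_{M,M}$.

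Fix a simple root $\alpha$ with $(\lambda,\alpha)>0$ and put $s=q^{-2(\lambda,\alpha)}>1$. We only consider the weights $m\lambda$ and $m\lambda-\alpha$ of $M^{\ot m}$. In $M\ot M$ these occur only in $M_{2\lambda}$ and $M_{2\lambda-\alpha}$, where $\check R$ is $1$ and $-s$ respectively. Let $p$ be the projection onto $M_{2\lambda}$. On these weights we have
\[
\check R=(1+s)p-s,\qquad\Sym=\Ran p\ot S^2U,\qquad\kappa+1=p\ot n .
\]
Here $n=k+1$ for an endomorphism $k$ of $U\ot U$. The range of $n$ lies in $S^2U$, and $k^2=1$ on $S^2U$ by Theorem \ref{thm:cubic}.

Let $x$ be a highest weight vector of $M\ot M_{2\lambda}\subseteq M^{\ot3}$ of weight $3\lambda$ or $3\lambda-\alpha$. In each case it is unique up to a scalar, so $p_2p_1x=tx$ for some $t\in\IC$. For $u\in U\ot S^2U$ and $y=x\ot u$, equation \eqref{eq:w} gives
\[
w=x\ot(-k_2u+t\,n_2n_1u).
\]
If $x$ has weight $3\lambda$, then $t=1$, and we conclude that
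\begin{equation}\label{eq:top}
-k_2u+n_2n_1u\in S^3U .
\end{equation}
Now let $x$ have weight $3\lambda-\alpha$. The operator $(\check R_1\check R_2)^3$ acts on $x$ by $q^{c_{3\lambda-\alpha}-c_{3\lambda}}=s^3\neq1$, so $p_1x\neq x$. The braid relation for $\check R$ reads
\[
(1+s)^2(p_1p_2p_1-p_2p_1p_2)=s(p_1-p_2).
\]
Applying it to $x$ gives $t=s/(1+s)^2$, so $0<t<\frac14$. Since $w\in\Sym\ot V$ is fixed by $p_1$ while $x$ is not, we get
\begin{equation}\label{eq:next}
k_2u=t\,n_2n_1u .
\end{equation}
By \eqref{eq:top} and \eqref{eq:next}, $(t^{-1}-1)k_2u\in S^3U$ for all $u\in U\ot S^2U$. As $k_2$ is bijective on $U\ot S^2U$, this space equals $S^3U$. So $\dim U=1$ and $k=\pm1$. Equation \eqref{eq:next} becomes $k=t(k+1)^2$. This forces $t=\frac14$, a contradiction.
\end{proof}

\subsection{The two-forms of Heckenberger and Schm\"udgen}
By (c), $\sigma$ is diagonalisable with eigenvalues of the form $\pm q^r$. Let $\Sym^+\supseteq\Sym$ be the sum of the eigenspaces with positive eigenvalues. The two-forms used in \cite{hslc} are $\E^2/\Sym^+$. Vanishing of the torsion in this quotient of $\Omega^2$ is a weaker requirement, so it could conceivably remove the obstruction. The next theorem shows that it does not.

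\begin{thm}\label{thm:hs}
Let $q$ be transcendental and $\sigma^2\neq1$. Let $\nabla$ be a bimodule connection with $\nabla^{(2)}\gamma=0$ whose torsion vanishes in $\E^2/\Sym^+$. Then $\E$ is not minimal, $g\kappa\neq g$ and $\kappa\gamma\neq\gamma$.
\end{thm}

\begin{proof}
We use weight bases of Lusztig's integral forms (\cite{lusztig}). In these bases, $\sigma$ is the value at $v=q$ of a matrix $\sigma(v)$ of Laurent polynomials in a root of $v$ with rational coefficients, and $\sigma(1)$ is the flip. The polynomials $\prod_r(x-v^r)$ and $\prod_r(x+v^r)$ in $x$ remain coprime at $v=1$. Hence the spectral projection onto $\Sym^+$ is the value at $q$ of a matrix $P(v)$ of rational functions, regular at $v=1$, with $P(1)=\frac12(1+\mathrm{flip})$.

No nonzero three-tensor is symmetric in the legs $1,2$ and antisymmetric in the legs $1,3$. The corresponding linear system has full rank at $v=1$, and therefore at the transcendental point $q$. Writing $\Delta=\sigma_1\sigma_2\sigma_1$, we get
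\begin{equation}\label{eq:transversal}
(\Sym^+\ot V)\cap\Ker(\Delta+1)=0 .
\end{equation}

The proof of Lemma \ref{lem:basic} applies with $\Sym^+$ in place of $\Sym$. So $Z$ takes values in $(\Sym^+\ot V)\cap(V\ot\Sym^+)$. This space is preserved by $\Delta$, since $\Delta$ conjugates $\sigma_1$ to $\sigma_2$ and conversely. By (c), $\Delta^2Z=Z$. Thus $(1-\Delta)Z$ takes values in the space \eqref{eq:transversal}, and $\Delta Z=Z$. Lemma \ref{lem:halftwist} gives $\sigma\kappa\sigma^{-1}=\kappa^{-1}$.

In particular $\kappa$ commutes with $\sigma^2$. On $\Sym^+$ the map $\sigma$ is a polynomial in $\sigma^2$, so $\kappa^2=1$ there. As before, $Q=\frac14(\kappa+1)^2$ is an idempotent with range in $\Sym^+$, and $\Tr\kappa=2\Tr Q-\delta^2$.

For a $U_q\ot U_q$-module $W$, put $\dim_vW=\sum\dim W_{(\xi,\xi')}\,v^{(2\rho,\xi+\xi')}$, and let $\delta(v)=\dim_vV$. The rank of $P(v)$ on each weight space is constant, so $2\dim_v\Sym^+=\delta(v)^2+\delta(v^2)$. With $R=\Sym^+/\Ran Q$, equation \eqref{eq:spherical} gives
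\begin{equation}\label{eq:R}
2\dim_qR=\delta(q^2)-\Tr\kappa,\qquad\Tr\kappa=g(\kappa^{-1}\gamma).
\end{equation}

Suppose that $g\kappa=g$ or $\kappa\gamma=\gamma$. Then $\Tr\kappa=\delta(q)$. As $q$ is transcendental, $2\dim_vR=\delta(v^2)-\delta(v)$ identically in $v$. Putting $v=1$ gives $R=0$. So $\delta(v)$ is constant and all $\lambda_i$ vanish, contrary to our hypothesis.

Suppose that $\E$ is minimal. The part of $\Sym^+$ of type $(0,0,1)$ is again $\IC\gamma$, so $\kappa\gamma=\pm\gamma$. Only the sign $-$ remains, and then \eqref{eq:R} gives $2\dim_vR=\delta(v^2)+\delta(v)$. Hence $\dim R=\dim V\leq2(\dim M)^2$. Comparing top degrees, we see that $R$ contains a summand of type $(\lambda_i+\lambda_j,\lambda_i^*+\lambda_j^*)$ for some indices $i,j$.

Choose a simple root $\alpha$ for which $m=(\lambda_j,\alpha^\vee)$ is maximal. Then $m\geq1$, and $(\lambda_i,\alpha^\vee)\leq m$ because $\lambda_i\in\{\lambda_j,\lambda_j^*\}$. The factor of $\alpha$ in Weyl's dimension formula shows that
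\[
\dim M_{\lambda_i+\lambda_j}\geq\Big(1+\frac m{m+1}\Big)\dim M\geq\frac32\dim M .
\]
So $\dim R\geq\frac94(\dim M)^2$, which is a contradiction.
\end{proof}

\section{Existence for calculi with a one-dimensional summand}\label{sec:exist}

We return to an arbitrary Hopf algebra $\A$. Theorem \ref{thm:cubic} allows $\kappa$ to have a Jordan block for the eigenvalue $-1$, and this is what makes the following construction work.

Let $(\E,d)$ be a bicovariant calculus with $da=\theta a-a\theta$ for a bi-invariant form $\theta$, and let $g$ be a bi-invariant central metric. Assume that $\E=\E'\oplus\A t$ is an orthogonal sum of bicovariant bimodules, where $t$ is bi-invariant and $g(t\ot t)=1$. Let $V'$ be the left-invariant part of $\E'$, and write $\gamma=\gamma'+t\ot t$.

The algebra $\A$ acts on $\IC t$ by a character $z$, which is central by the Yetter--Drinfeld condition. The comodule $V$ is a quotient of the augmentation ideal with the adjoint coaction, so $\omega_{(0)}z(\omega_{(1)})=\omega$ for $\omega\in V$. Hence $\sigma$ interchanges $\omega\ot t$ and $t\ot\omega$.

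Choose $b\in\IC$ with $b^2=\delta+2$. We define a morphism $X:\E^2\to\E^2$ by the following formulas, where $\omega,\eta\in V'$:
\begin{gather*}
X(\omega\ot\eta)=b\,g(\omega\ot\eta)\,t\ot t,\qquad X(t\ot t)=b^2\,t\ot t-b\,\gamma',\\
X(\omega\ot t)=-X(t\ot\omega)=b\,(\omega\ot t+t\ot\omega).
\end{gather*}

\begin{thm}\label{thm:exist}
Put $\kappa=X-1-e$. Then
\[
\nabla\omega=\kappa(\theta\ot\omega)-\omega\ot\theta
\]
is a bicovariant Levi-Civita connection for $(\E,d,g)$. Suppose in addition that $(\E,d)$ is a $\ast$-calculus, $\theta^*=-\theta$, $\gamma^\dagger=\gamma$, $t^*=\pm t$ and $\delta\geq-2$. Then $\nabla$ is $\ast$-preserving, that is, $\nabla(\omega^*)=\kappa\big((\nabla\omega)^\dagger\big)$.
\end{thm}

\begin{proof}
We first show that $\kappa\circ\rot\kappa=1$. The map $Z=X_1\gamma_2$ is given by
\begin{align*}
Z(\omega)&=b\,(\omega\ot t\ot t+t\ot\omega\ot t+t\ot t\ot\omega),\qquad\omega\in V',\\
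Z(t)&=b^2\,t\ot t\ot t-b\,\big(t\ot\gamma'+\sigma_1(t\ot\gamma')+\gamma'\ot t\big).
\end{align*}
From $\rot X=g_1(\id\ot Z)$ we read off that $\rot X=X\sigma$. So $\rot\kappa=X\sigma-1-e$.

On $(V'\ot t)\oplus(t\ot V')$ we have $\kappa=-1+X$, $\rot\kappa=-1-X$ and $X^2=0$. So the product is $1$ there. On $(V'\ot V')\oplus\IC(t\ot t)$, both maps send $y$ to $-y+\varphi(y)\xi$, where
\[
\xi=(b-1)\,t\ot t-\gamma',\qquad\varphi|_{V'\ot V'}=g,\qquad\varphi(t\ot t)=b+1 .
\]
Since $\varphi(\xi)=(b^2-1)-(\delta-1)=2$, this map is an involution. Thus $\kappa$ is invertible and $\rot\kappa=\kappa^{-1}$. By \eqref{eq:rot}, $\kappa_2\kappa_1\gamma_2=\gamma_1$.

The two Leibniz rules follow at once from $da=\theta a-a\theta$, and $\nabla$ is bicovariant. We have
\[
\nabla^{(2)}\gamma=\kappa_2\kappa_1(\theta\ot\gamma)-\gamma\ot\theta=0 .
\]
As $\theta\ot\theta\in\Sym$, we have $\theta\wedge\theta=0$, and so $d\omega=\theta\wedge\omega+\omega\wedge\theta$. The range of $\kappa+1=X-e$ lies in $\Sym$. Therefore $\wedge\nabla\omega=-\theta\wedge\omega-\omega\wedge\theta=-d\omega$.

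Under the additional assumptions $b$ is real, and the formulas for $X$ give $\dagger X\dagger=X\sigma$. So $\dagger\kappa\dagger=\kappa^{-1}$, and
\[
\kappa\big((\nabla\omega)^\dagger\big)=\kappa\big(-\kappa^{-1}(\omega^*\ot\theta)+\theta\ot\omega^*\big)=\nabla(\omega^*).\qedhere
\]
\end{proof}

\begin{corr}\label{cor:exist}
Let $z$ be a central element of $G$ of order two, and let $(\E,d)$ be a calculus on $\Oq$ whose parameters include $(0,z)$. Then every central metric on $\E$ has a bicovariant Levi-Civita connection.
\end{corr}

\begin{proof}
The calculus is inner by Theorem \ref{thm:class}. By Proposition \ref{prop:auto}, the metric is bi-invariant and the summand $\IC_z$ is orthogonal to all the others. So Theorem \ref{thm:exist} applies after rescaling a generator of $\IC_z$.
\end{proof}

\begin{xmpl}
On $SU_q(2)$, let $\E$ be the sum of Woronowicz's $4D_+$ calculus and the one-dimensional calculus defined by $z=-1$. The $4D_+$ calculus alone has no Levi-Civita connection, by Theorem \ref{thm:minimal}. For $\E$ we have $\delta=(q+q^{-1})^2+1$. Replacing $\theta$ by $\frac12(\theta-\theta^*)$, we may assume that $\theta^*=-\theta$. If $\gamma^\dagger=\gamma$, then $t^*=\pm t$. So each real central metric on $\E$ has two $\ast$-preserving Levi-Civita connections of the above form, given by $b=\pm\sqrt{q^2+5+q^{-2}}$. Their generalised braidings do not tend to the flip as $q\to1$. By Theorem \ref{thm:twoforms}, they do not descend to two-forms.
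\end{xmpl}

We close with the questions that this article leaves open. Theorem \ref{thm:A} and Corollary \ref{cor:exist} do not decide which of the remaining non-minimal calculi on $\Oq$ carry a Levi-Civita connection satisfying none of the additional conditions. We do not know of an example with $G$ simple and no one-dimensional summand. Secondly, we have only treated central metrics, while \cite{hslc}, \cite{bhm} and \cite{aw} allow metrics which are linear on one side only. Finally, at roots of unity only the results of Sections \ref{sec:braiding} and \ref{sec:general} and Theorem \ref{thm:exist} apply.

\end{document}
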